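\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[K\"ahler--Einstein toric submanifolds: a short proof]{A short proof
of the obstruction to K\"ahler--Einstein toric submanifolds of the
projective space}
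\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Di Scala and Sombra proved that no K\"ahler--Einstein metric on the
  toric Fano manifolds in the four families of Batyrev and Selivanova
  is projectively induced. We give a short proof of their theorem. One
  rescaling of the moment map and Hurwitz's theorem show that, for a
  projectively induced toric K\"ahler--Einstein metric, every
  $2$-dimensional face of the moment polytope is a triangle or a
  parallelogram. As an application we also recover Huang's
  classification of these metrics in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A holomorphic immersion $\varphi\colon X\to\PP^{N}$ of a compact
complex manifold pulls the Fubini--Study metric back to a K\"ahler
metric on $X$, and the metrics obtained in this way are called
\emph{projectively induced}. They are rarely Einstein. When they are,
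$X$ is Fano by a theorem of Hulin \cite{Hulin}, and the results of
Calabi on curves \cite{Calabi53} and of Smyth and Chern on
hypersurfaces \cite{Smyth,Chern} point to a much stronger conclusion,
see \cite[Conjecture~1.1]{DS}.

\begin{conjecture}
  \label{conj}
  A compact K\"ahler--Einstein manifold whose metric is projectively
  induced is homogeneous.
\end{conjecture}

Recent preprints of Caib\u{a}r and Loi \cite{CL} and of Lee \cite{Lee}
treat surfaces and threefolds. Toric manifolds of small dimension were
studied by Arezzo, Loi and Zuddas \cite{ALZ} and by Manno and Salis
\cite{MS}, by means of a Monge--Ampère equation for a polynomial. Di
Scala and Sombra reached arbitrarily large dimensions with the next
result \cite[Theorem~1.2]{DS}. It concerns the four families of
K\"ahler--Einstein manifolds listed by Batyrev and Selivanova
\cite{BS}, whose definitions are recalled in
Section~\ref{sec:families}.

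\begin{theorem}[Di Scala--Sombra]
  \label{thm:main}
  No K\"ahler--Einstein metric on a toric Fano manifold of type $V_{k}$,
  $S_{m,k}$, $X_{m,k}$ or $W_{m}$ is projectively induced.
\end{theorem}

Our purpose is to give a short proof of this theorem. Together with an
elementary lemma on polytopes, the same proof yields the whole toric
case of Conjecture~\ref{conj}.

\begin{corollary}[Huang]
  \label{cor:all}
  A compact toric manifold with a projectively induced
  K\"ahler--Einstein metric of constant $\lambda$ is holomorphically
  isometric to a product $\prod_{j}(\PP^{n_{j}},m_{j}\,g_{\FS})$, where
  the $m_{j}$ are positive integers with $\lambda m_{j}=n_{j}+1$.
\end{corollary}

This statement is due to Huang \cite[Theorem~B]{Huang}. We know that
preprint only through the accounts in \cite{CL,Lee}, which report the
result but not the method, and so we cannot compare the two arguments
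or exclude an overlap between them.

\bigskip

Here is the idea. A projectively induced toric metric has a potential
$\log q$ with $q$ a polynomial. From the Einstein condition we retain
only that the complexified moment map of $q$ has no critical points.
This property passes to the faces of the Newton polytope, so that we
can suppose that $q=\sum_{j}q_{j}(x)\,y^{j}$ has two variables. Zooming
in at a root of $q_{0}$ and applying Hurwitz's theorem we find that
\begin{equation}
  \label{eq:idea}
  q_{1}^{j}\quad\text{divides}\quad q_{0}^{j-1}q_{j}
  \qquad\text{for all } j\ge1.
\end{equation}
Comparing degrees then shows that the Newton polygon of $q$ is a
triangle or a parallelogram. Each of the four families has a face of a
different shape.

The plan of weakening the Einstein condition to a hereditary one and
testing it on $2$-dimensional faces comes from \cite{DS}, and so do the
faces that we test. The new ingredient is \eqref{eq:idea}. It replaces
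the classification in one variable, the relation between edge lengths
and the separate computation for the hexagon in
\cite[Propositions~4.1, 4.3 and~4.6]{DS}. For instance, the hexagon is
excluded there by solving $14$ equations in $12$ unknowns and factoring
a Monge--Ampère polynomial. Here it is excluded because $q_{1}^{2}$
has degree~$4$ and $q_{0}q_{2}$ has degree~$3$. By working in the
affine charts of $X$ we also dispense with Calabi's rigidity theorem,
Hulin's theorem, the normalization of the Einstein constant, and the
Cauchy--Binet expansion and Newton polytope of the Monge--Ampère
polynomial. No result of \cite{DS} or \cite{Huang} is used.

\bigskip

In Section~\ref{sec:preliminaries} we pass from metrics to polynomials.
In Section~\ref{sec:algebraic} we prove \eqref{eq:idea} and determine
the $2$-dimensional faces. Theorem~\ref{thm:main} and
Corollary~\ref{cor:all} are deduced in Section~\ref{sec:applications}.

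\section{Preliminaries}
\label{sec:preliminaries}

In this section we fix the notation and extract the consequence of the
Einstein condition that we need.

\subsection{Toric manifolds}
\label{sec:toric}

By a \emph{compact toric manifold} we mean a smooth complete toric
variety $X$ with torus $\mathbb{T}=(\CC^{\times})^{n}$. We write
$\mathbb{S}=(S^{1})^{n}$ for the compact torus and $\chi^{m}$ for the
character with exponent $m\in\ZZ^{n}$. An $n$-dimensional lattice
polytope in $\RR^{n}$ is \emph{Delzant} if the primitive vectors
$b_{1},\dots,b_{n}$ along the edges leaving any vertex $v$ form a basis
of $\ZZ^{n}$.

We use the following standard facts \cite{CLS}. An ample line bundle
$L$ on $X$ gives a Delzant polytope $\Delta_{L}$ whose normal fan is
the fan of $X$, and its global sections are the Laurent polynomials
with exponents in $\Delta_{L}$. The manifold is covered by charts
$X_{v}\simeq\CC^{n}$ indexed by the vertices of $\Delta_{L}$. The
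coordinates on $X_{v}$ are $z_{i}=\chi^{b_{i}}$, and the section
$\chi^{v}$ trivializes $L$ there. If $X$ is Fano then
\begin{equation}
  \label{eq:anticanonical}
  \Delta_{-K_{X}}=\{x\in\RR^{n}\mid\langle u,x\rangle\ge-1
  \text{ for every primitive ray generator } u\}.
\end{equation}

\subsection{Toric potentials}
\label{sec:potentials}

For a nonzero $q\in\CC[x_{1},\dots,x_{n}]$ consider the
\emph{moment map} and its Jacobian determinant
\begin{displaymath}
  \Phi_{q}=\Big(\frac{x_{1}\partial_{1}q}{q},\dots,
  \frac{x_{n}\partial_{n}q}{q}\Big),\qquad J_{q}=\det(d\Phi_{q}).
\end{displaymath}
Both are holomorphic on the open set $\{q\ne0\}\subset\CC^{n}$. If
$q(0)\neq0$ then
\begin{equation}
  \label{eq:origin}
  J_{q}(0)=\prod_{i=1}^{n}\frac{\partial_{i}q(0)}{q(0)}.
\end{equation}
Given a Laurent polynomial $p$ whose Newton polytope $\NP(p)$ is
Delzant, for each vertex $v$ we write
$p=\chi^{v}\,p_{v}(\chi^{b_{1}},\dots,\chi^{b_{n}})$. Then $p_{v}$ is a
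polynomial and $p_{v}(0)\ne0$.

\begin{definition}
  \label{def:unramified}
  A polynomial $q$ is \emph{unramified} if $q(0)\ne0$ and $J_{q}$ has
  no zeros on $\{q\ne0\}$. A Laurent polynomial $p$ is
  \emph{admissible} if $\NP(p)$ is Delzant and $p_{v}$ is unramified
  for every vertex $v$.
\end{definition}

These conditions do not depend on the order of the variables.

\begin{proposition}
  \label{prop:potential}
  Let $X$ be a compact toric manifold and $\varphi\colon X\to\PP^{N}$
  an immersion such that $\omega=\varphi^{*}\omega_{\FS}$ is
  K\"ahler--Einstein. Then there is an admissible Laurent polynomial
  $p$ such that the normal fan of $\NP(p)$ is the fan of $X$.
\end{proposition}

\begin{proof}
  The first step is that of \cite[Lemma~2.8]{DS}. For a compact
  K\"ahler--Einstein manifold, the identity component of the group of
  holomorphic isometries is a maximal compact subgroup of the identity
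  component $\Aut_{0}(X)$ of the automorphism group
  \cite[Theorem~3]{Calabi85}. It therefore contains a conjugate of
  every compact subgroup of $\Aut_{0}(X)$
  \cite[Chapter~XV, Theorem~3.1]{Hochschild}. Composing $\varphi$ with
  an automorphism, we can thus assume that $\omega$ is
  $\mathbb{S}$-invariant.

  The line bundle $L=\varphi^{*}\mathcal{O}(1)$ is positive, hence
  ample. Write $\varphi=(f_{0}:\dots:f_{N})$ for sections $f_{j}$ of
  $L$ without common zeros, view them as Laurent polynomials and set
  $h=\sum_{j}|f_{j}|^{2}$. On the chart $X_{v}$ the function
  $h_{v}=h/|\chi^{v}|^{2}$ is smooth and positive, and
  $\omega=i\partial\overline{\partial}\log h_{v}$. For
  $\theta\in\mathbb{S}$, the function
  \begin{displaymath}
    \log\frac{h(\theta z)}{h(z)}=\log\frac{h_{v}(\theta z)}{h_{v}(z)}
  \end{displaymath}
  is then pluriharmonic on the whole of $X$. It vanishes at the fixed
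  points, and so it is zero. Averaging $h$ over $\mathbb{S}$ we get
  $h=\sum_{m\in\Delta_{L}\cap\ZZ^{n}}c_{m}|\chi^{m}|^{2}$, with
  $c_{v}=h_{v}(0)>0$ for every vertex $v$. Hence
  $p=\sum_{m}c_{m}\chi^{m}$ has Newton polytope $\Delta_{L}$.

  Fix $v$ and set $q=p_{v}$, $F=\log q$ and $x_{i}=|z_{i}|^{2}$, so
  that $\log h_{v}(z)=F(x)$. The matrices of $\omega$ and of $d\Phi_{q}$
  are
  \begin{displaymath}
    (\delta_{ij}\partial_{i}F+\overline{z}_{i}z_{j}\,
    \partial_{i}\partial_{j}F)_{i,j}\quad\text{and}\quad
    (\delta_{ij}\partial_{i}F+x_{i}\,\partial_{i}\partial_{j}F)_{i,j}.
  \end{displaymath}
  On $\mathbb{T}$ they are conjugate by $\diag(z_{1},\dots,z_{n})$, and
  so by continuity both have determinant $J_{q}(x)$ on all of $X_{v}$.
  The Einstein condition with constant $\lambda$ thus says that
  $\log J_{q}(x)+\lambda\log q(x)$ is a pluriharmonic function of
  $z\in\CC^{n}$. Since it is $\mathbb{S}$-invariant, the mean value
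  property on the complex lines through the origin shows that it is
  constant. We arrive at the Monge--Ampère equation considered in
  \cite{ALZ,MS,DS}, in the form
  \begin{displaymath}
    J_{q}=c\,q^{-\lambda}\quad\text{on }\RR_{\ge0}^{n},
    \quad\text{with } c>0.
  \end{displaymath}
  It implies that the rational $1$-form $q\,dJ_{q}+\lambda J_{q}\,dq$
  is zero. Hence $J_{q}\,q^{\lambda}$ is constant near each point of
  $\{q\ne0\}$, for any local branch of $q^{\lambda}$. If $J_{q}$
  vanished at such a point then it would vanish identically, contrary
  to $c>0$. Therefore $q$ is unramified.
\end{proof}

\section{Algebraic potentials}
\label{sec:algebraic}

From now on the metric plays no role, and polynomials have arbitrary
complex coefficients.

\subsection{Initial parts}
\label{sec:initial}

Our first lemma is the counterpart in an affine chart of
\cite[Theorem~3.14 and Proposition~3.19]{DS}.

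\begin{lemma}
  \label{lem:restriction}
  Let $n\ge2$ and let $q=\sum_{j}q_{j}(x_{1},\dots,x_{n-1})\,x_{n}^{j}$
  be unramified. Then $q_{0}$ is unramified, and every zero of $q_{1}$
  is a zero of $q_{0}$.
\end{lemma}

\begin{proof}
  Where $q_{0}\ne0$, the last component of $\Phi_{q}$ is
  $x_{n}q_{1}/q_{0}+O(x_{n}^{2})$. Hence $d\Phi_{q}$ is block
  triangular along $x_{n}=0$, and there
  $J_{q}=J_{q_{0}}\cdot q_{1}/q_{0}$. Neither factor can vanish.
\end{proof}

The next lemma is the heart of the proof. It relies on Hurwitz's
theorem: a uniform limit of holomorphic functions without zeros on a
disc either has no zeros or is identically zero. The rescaling is the
classical one attached to an edge of a local Newton polygon. A weighted
rescaling of the complexified Einstein equation is also used in
\cite[Section~2.2]{Lee}, in order to bound orders of vanishing from
above.

\begin{lemma}
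  \label{lem:key}
  Let $q=\sum_{j}q_{j}(x)\,y^{j}\in\CC[x,y]$ be unramified. Then
  $q_{1}^{j}$ divides $q_{0}^{j-1}q_{j}$ for all $j\ge1$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:restriction} we have $q_{1}(0)\ne0$. Let $\xi$ be
  a root of $q_{1}$. Then $\xi\ne0$ and, by the same lemma,
  $\nu\coloneqq\ord_{\xi}(q_{0})\ge1$. Let $w$ be the smallest real
  number such that
  \begin{equation}
    \label{eq:orders}
    \ord_{\xi}(q_{j})\ge\nu-jw\quad\text{for all } j\ge0,
  \end{equation}
  and let $A$ be the set of indices for which equality holds. This set
  contains $0$ and, by the minimality of $w$, some positive index. Let
  $r$ be its least positive element. It is enough to show that $r=1$,
  because then
  \begin{displaymath}
    \ord_{\xi}(q_{0}^{j-1}q_{j})\ge j(\nu-w)=\ord_{\xi}(q_{1}^{j}).
  \end{displaymath}

  By \eqref{eq:orders}, when $\varepsilon\to0^{+}$ we have the
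  coefficientwise convergence of polynomials
  \begin{displaymath}
    Q_{\varepsilon}(t,s)\coloneqq
    \varepsilon^{-\nu}q(\xi+\varepsilon t,\varepsilon^{w}s)
    \longrightarrow Q(t,s)=\sum_{j\in A}c_{j}\,t^{\nu-jw}s^{j},
  \end{displaymath}
  with $c_{j}\ne0$ for all $j\in A$. As $Q(1,0)=c_{0}\ne0$, there is a
  closed ball $B$ centered at $(1,0)$ on which $Q$ and all the
  $Q_{\varepsilon}$ with small $\varepsilon$ have no zeros. The map
  \begin{displaymath}
    \Psi_{\varepsilon}=\Big((\xi+\varepsilon t)
    \frac{\partial_{t}Q_{\varepsilon}}{Q_{\varepsilon}},\
    \frac{s\,\partial_{s}Q_{\varepsilon}}{Q_{\varepsilon}}\Big)
  \end{displaymath}
  is $\Phi_{q}(\xi+\varepsilon t,\varepsilon^{w}s)$ with its first
  component multiplied by $\varepsilon$, and so its Jacobian
  determinant has no zeros on $B$.

  Set $\eta=s\,\partial_{s}Q/Q$. By the Euler identity
  $t\,\partial_{t}Q+ws\,\partial_{s}Q=\nu Q$, the maps
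  $\Psi_{\varepsilon}$ converge uniformly on $B$, together with their
  derivatives, to the map $(\xi(\nu-w\eta)/t,\ \eta)$. The Jacobian
  determinant of this limit is
  $-\xi\,t^{-2}(\nu-w\eta)\,\partial_{s}\eta$. Since
  $\eta(1,s)=r(c_{r}/c_{0})s^{r}+O(s^{r+1})$, its restriction to the
  line $t=1$ equals
  \begin{displaymath}
    -\xi\,\nu\,r^{2}\,\frac{c_{r}}{c_{0}}\,s^{r-1}+O(s^{r}).
  \end{displaymath}
  This function is not identically zero. By Hurwitz's theorem it does
  not vanish at $s=0$, and so $r=1$.
\end{proof}

\subsection{Newton polytopes}
\label{sec:newton}

It remains to compare degrees.

\begin{theorem}
  \label{thm:faces}
  If $p$ is admissible then every $2$-dimensional face of $\NP(p)$ is
  a triangle or a parallelogram.
\end{theorem}

\begin{proof}
  Let $F$ be such a face and $E=[v,v']$ an edge of $F$. Number the
  basis at $v$ so that $b_{1}$ is parallel to $E$ and $b_{2}$ to the
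  other edge of $F$ at $v$. By repeated use of
  Lemma~\ref{lem:restriction}, the polynomial
  \begin{displaymath}
    q=p_{v}(x,y,0,\dots,0)=\sum_{j=0}^{d}q_{j}(x)\,y^{j},
    \qquad q_{d}\ne0,
  \end{displaymath}
  is unramified. In the coordinates with origin $v$ and basis
  $b_{1},b_{2}$ we have $F=\NP(q)$ and $v'=(\ell,0)$, where
  $\ell=\deg(q_{0})$. By the Delzant condition, the other edge of $F$
  at $v'$ has primitive vector $(a,1)$ for some $a\in\ZZ$. Hence
  \begin{displaymath}
    F\subset T\coloneqq\{(\alpha,\beta)\in\RR^{2}\mid
    0\le\beta\le d,\ 0\le\alpha\le\ell+a\beta\}
  \end{displaymath}
  and $\deg(q_{j})\le\ell+aj$ for all $j\le d$. By \eqref{eq:origin}
  every linear monomial occurs in $p_{v'}$, and so $v'+(a,1)$ is an
  exponent of $q$. Thus $\deg(q_{1})=\ell+a$ and
  \begin{displaymath}
    \deg(q_{0}^{d-1}q_{d})\le(d-1)\ell+(\ell+ad)=\deg(q_{1}^{d}).
  \end{displaymath}
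  Lemma~\ref{lem:key} now gives $q_{0}^{d-1}q_{d}=c\,q_{1}^{d}$ with
  $c\in\CC^{\times}$. Therefore $q_{d}(0)\ne0$ and
  $\deg(q_{d})=\ell+ad$, so that $F$ contains all the corners of $T$
  and $F=T$.

  We conclude that $F$ is either a triangle or a quadrilateral in which
  $E$ is parallel to the opposite edge. As $E$ is arbitrary, in the
  second case $F$ is a parallelogram.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{The four families}
\label{sec:families}

Let $e_{1},\dots,e_{n}$ be the standard basis of $\ZZ^{n}$, and set
$e'=e_{1}+\dots+e_{m}$ and $e''=e_{m+1}+\dots+e_{2m}$. The manifolds in
Theorem~\ref{thm:main} are the toric Fano manifolds with the following
primitive ray generators \cite[Section~4]{BS}:
\begin{itemize}
\item $V_{k}$, with $k\ge1$ and $n=2k$:
  \begin{displaymath}
    \pm e_{1},\dots,\pm e_{n},\quad\pm(e_{1}+\dots+e_{n});
  \end{displaymath}
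\item $S_{m,k}$, with $1\le k\le m$ and $n=2m+1$:
  \begin{displaymath}
    e_{1},\dots,e_{2m},\quad\pm e_{n},\quad-e'-ke_{n},\quad-e''+ke_{n};
  \end{displaymath}
\item $X_{m,k}$, with $0\le k\le m$ and $n=2m+2$:
  \begin{displaymath}
    e_{1},\dots,e_{2m},\ \pm e_{n-1},\ \pm e_{n},\ \pm(e_{n-1}+e_{n}),\
    -e'+ke_{n-1},\ -e''-ke_{n-1};
  \end{displaymath}
\item $W_{m}$, with $m\ge1$ and $n=2m$:
  \begin{displaymath}
    e_{1},\dots,e_{2m},\quad e_{1}+e_{m+1},\dots,e_{m}+e_{2m},\quad
    -e',\quad-e'',\quad-e'-e''.
  \end{displaymath}
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose that one of these manifolds $X$ has a projectively induced
  K\"ahler--Einstein metric, and let $p$ be given by
  Proposition~\ref{prop:potential}. The polytopes $\NP(p)$ and
  $\Delta_{-K_{X}}$ have the same normal fan, so their faces correspond
  to each other and corresponding edges are parallel. By
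  Theorem~\ref{thm:faces}, every $2$-dimensional face of
  $\Delta_{-K_{X}}$ is a triangle or a parallelogram.

  However, turning some of the inequalities in
  \eqref{eq:anticanonical} into equalities gives the faces below. Here
  $(y,z)$ stands for $(x_{n-1},x_{n})$ in the first three rows and for
  $(x_{m},x_{2m})$ in the last one.
  \begin{center}
    \small
    \renewcommand{\arraystretch}{1.3}
    \begin{tabular}{l|l|l}
      $X$ & equalities & face\\ \hline
      $V_{k}$ & $x_{i}=(-1)^{i}$, $i\le n-2$ & $|y|,|z|,|y+z|\le1$\\
      $S_{m,k}$ & $x_{i}=-1$, $i\le n-2$ & $|z|\le1$, $-1\le y\le m+kz$\\
      $X_{m,k}$ & $x_{i}=-1$, $i\le n-2$ & $|y|,|z|,|y+z|\le1$\\
      $W_{m}$ & $x_{i}=x_{i}+x_{m+i}=-1$, $i<m$ &
      $|z|\le1$, $-1\le y\le m$, $-1\le y+z\le m$
    \end{tabular}
  \end{center}
  The second face is a trapezoid whose parallel sides have the distinct
  positive lengths $m+1\pm k$, and the other three are hexagons. This
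  is a contradiction.
\end{proof}

\begin{remark}
  \label{rem:gec}
  The argument also gives the technical form of the theorem
  \cite[Theorem~4.9]{DS}, which says that no complex Laurent polynomial
  $p$ with unimodular support and $\NP(p)=\Delta_{-K_{X}}$ satisfies
  the generalized Einstein condition. Unimodularity means that $\NP(p)$
  is Delzant and that all the linear monomials occur in each $p_{v}$.
  The generalized Einstein condition asks that
  $p^{n+1}\det(D_{i}D_{j}\log p)$ divide a power of $p$, where
  $D_{i}=x_{i}\partial_{i}$.

  We only have to see that such a $p$ is admissible. In the coordinates
  at a vertex $v$ the determinant above is $x_{1}\cdots x_{n}J_{p_{v}}$.
  So the zero set of $J_{p_{v}}$ in $\{p_{v}\ne0\}$ lies in the union
  of the coordinate hyperplanes. If this zero set were nonempty it
  would be a hypersurface, and so it would contain the part of one of
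  these hyperplanes where $p_{v}\ne0$. It would then contain the
  origin, which is excluded by \eqref{eq:origin}.
\end{remark}

\subsection{Arbitrary toric manifolds}
\label{sec:arbitrary}

This subsection is not needed for Theorem~\ref{thm:main}. The next fact
is known, see for instance \cite[Proposition~B.3]{GL}, and we include a
proof for completeness.

\begin{lemma}
  \label{lem:product}
  Let $\Delta\subset\RR^{n}$ be a simple $n$-dimensional polytope whose
  $2$-dimensional faces are triangles or parallelograms. Suppose that
  $0$ is a vertex and that its neighbors are $e_{1},\dots,e_{n}$. Then
  $\Delta$ is a product of simplices lying in complementary coordinate
  subspaces.
\end{lemma}

\begin{proof}
  The faces containing $0$ are the sets $\Delta\cap\RR^{I}$ for
  $I\subset\{1,\dots,n\}$. Write $i\sim j$ if $i=j$ or if
  $\Delta\cap\RR^{\{i,j\}}$ is a triangle; otherwise this face is the
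  unit square. The edges at $e_{i}$ not containing $0$ are indexed by
  $j\ne i$, and have direction $e_{j}-e_{i}$ if $j\sim i$ and $e_{j}$
  if not. Hence the unique facet containing $e_{i}$ but not $0$ is
  given by the inequality $\sum_{j\sim i}x_{j}\le1$. If $j\sim i$ then
  this facet contains $e_{j}$, and so it is also the facet attached to
  $j$. It follows that $\sim$ is an equivalence relation and that
  \begin{displaymath}
    \Delta\subset\Pi\coloneqq\Big\{x\in\RR_{\ge0}^{n}\Bigm|
    \sum_{j\in C}x_{j}\le1\text{ for every class } C\Big\}.
  \end{displaymath}

  The vertices of $\Pi$ are the points $e_{I}=\sum_{i\in I}e_{i}$ with
  $I$ meeting each class at most once. Suppose that $e_{I}\notin\Delta$
  with $I$ minimal, so that $\#I\ge3$. The face $G=\Delta\cap\RR^{I}$
  lies in the cube $[0,1]^{I}$ and contains all of its vertices except
  $e_{I}$. For distinct $i,j\in I$, the square with vertices $e_{I}$,
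  $e_{I}-e_{i}$, $e_{I}-e_{j}$ and $e_{I}-e_{i}-e_{j}$ meets $G$ in a
  face that contains the two sides opposite to $e_{I}$ but not $e_{I}$
  itself. This face cannot be a parallelogram, and so it is the
  triangle on the last three vertices. Fixing $i$ and varying $j$, we
  find $2(\#I-1)>\#I$ neighbors of $e_{I}-e_{i}$ in $G$. This is
  impossible because $G$ is simple of dimension $\#I$. Hence
  $\Delta=\Pi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
  Let $\omega=\varphi^{*}\omega_{\FS}$ be the given form and $p$ the
  Laurent polynomial from Proposition~\ref{prop:potential}. By
  Theorem~\ref{thm:faces} we can apply Lemma~\ref{lem:product} to
  $\NP(p)$, after rescaling the coordinates given by the lattice basis
  at a vertex. Hence this lattice polytope is a product of Delzant
  simplices, and $X\simeq\prod_{j}\PP^{n_{j}}$.

  The ample line bundle $\varphi^{*}\mathcal{O}(1)$ has degree
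  $m_{j}>0$ on the $j$-th factor, and taking cohomology classes in the
  Einstein condition gives $\lambda m_{j}=n_{j}+1$. Thus the product of
  the metrics $m_{j}\,g_{\FS}$ is K\"ahler--Einstein with constant
  $\lambda$. We conclude by the theorem of Bando and Mabuchi \cite{BM},
  according to which two K\"ahler--Einstein metrics with the same
  constant on a Fano manifold differ by an automorphism.
\end{proof}

A product of projective spaces is symmetric in the sense of \cite{BS},
and it is centrally symmetric only when all its factors are lines.
Hence Corollary~\ref{cor:all} also contains the obstructions found in
\cite[Corollary~1.3 and Theorem~4.10]{DS} for centrally symmetric
manifolds and for the non-symmetric examples of Nill and
Paffenholz~\cite{NP}.

\begin{thebibliography}{CLS11}

\bibitem[ALZ12]{ALZ}
C.~Arezzo, A.~Loi, and F.~Zuddas, \emph{On homothetic balanced
metrics}, Ann. Global Anal. Geom. \textbf{41} (2012), 473--491.

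\bibitem[BM87]{BM}
S.~Bando and T.~Mabuchi, \emph{Uniqueness of Einstein K\"ahler metrics
modulo connected group actions}, Algebraic geometry, Sendai, 1985, Adv.
Stud. Pure Math., vol.~10, North-Holland, 1987, pp.~11--40.

\bibitem[BS99]{BS}
V.~V. Batyrev and E.~N. Selivanova, \emph{Einstein--K\"ahler metrics on
symmetric toric Fano manifolds}, J. Reine Angew. Math. \textbf{512}
(1999), 225--236.

\bibitem[CL26]{CL}
M.~Caib\u{a}r and A.~Loi, \emph{Compact projectively induced
K\"ahler--Einstein surfaces}, arXiv:2609.22832.

\bibitem[Cal53]{Calabi53}
E.~Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of
Math. (2) \textbf{58} (1953), 1--23.

\bibitem[Cal85]{Calabi85}
E.~Calabi, \emph{Extremal K\"ahler metrics. II}, Differential geometry
and complex analysis, Springer, 1985, pp.~95--114.

\bibitem[Che67]{Chern}
S.-S. Chern, \emph{Einstein hypersurfaces in a K\"ahlerian manifold of
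constant holomorphic curvature}, J. Differential Geom. \textbf{1}
(1967), 21--31.

\bibitem[CLS11]{CLS}
D.~A. Cox, J.~B. Little, and H.~K. Schenck, \emph{Toric varieties},
Grad. Stud. Math., vol.~124, Amer. Math. Soc., 2011.

\bibitem[DS25]{DS}
A.~J. Di~Scala and M.~Sombra, \emph{K\"ahler--Einstein toric
submanifolds of the projective space}, arXiv:2512.03617.

\bibitem[GL26]{GL}
T.~Gonzales and C.~Lowen, \emph{Structural properties of
Bia{\l}ynicki-Birula decompositions}, arXiv:2604.27634.

\bibitem[Hoc65]{Hochschild}
G.~Hochschild, \emph{The structure of Lie groups}, Holden-Day, 1965.

\bibitem[Hua26]{Huang}
Huang, preprint, 2026; cited after \cite[Section~1.3]{Lee}, where it is
reference~19.

\bibitem[Hul00]{Hulin}
D.~Hulin, \emph{K\"ahler--Einstein metrics and projective embeddings},
J. Geom. Anal. \textbf{10} (2000), 525--528.

\bibitem[Lee26]{Lee}
C.-H. Lee, \emph{Projectively induced K\"ahler--Einstein metrics on
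compact threefolds}, arXiv:2612.40889.

\bibitem[MS26]{MS}
G.~Manno and F.~Salis, \emph{Toric K\"ahler--Einstein manifolds
immersed in complex projective spaces}, Differential Geom. Appl.
\textbf{103} (2026), 102347.

\bibitem[NP11]{NP}
B.~Nill and A.~Paffenholz, \emph{Examples of K\"ahler--Einstein toric
Fano manifolds associated to non-symmetric reflexive polytopes}, Beitr.
Algebra Geom. \textbf{52} (2011), 297--304.

\bibitem[Smy67]{Smyth}
B.~Smyth, \emph{Differential geometry of complex hypersurfaces}, Ann.
of Math. (2) \textbf{85} (1967), 246--266.

\end{thebibliography}

\end{document}
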